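# Meromorphic solutions of the Gilson–Pickering equation without a travelling wave ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract:** We classify exact solutions of the Gilson–Pickering equation without assuming that they are travelling waves. For β ≠ −1, every solution that is entire in x and locally holomorphic in t belongs to one of six explicit sets. This gives all meromorphic solutions unless β = −1 or β = −1 − 2/p with p a positive integer. For the latter values, which include those selected by the (1/G′)-expansion method, and for ε ≠ 0, we prove that poles cannot collide. It follows that a solution of multi-soliton form with a pole is a travelling wave, with one explicit exception.

**Keywords:** Gilson–Pickering equation, meromorphic solutions, exponential polynomials, multi-solitons.

## 1. Introduction

The Gilson–Pickering equation [1] is

$$u_t-\epsilon u_{xxt}+2ku_x=uu_{xxx}+\alpha uu_x+\beta u_xu_{xx}.\tag{1}$$

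Throughout, β is real and α ≠ 0. The constants ε, k, α may be complex. Special cases are the Fornberg–Whitham and Rosenau–Hyman equations (β = 3) and the Camassa–Holm equation (β = 2).

Ali, Dutta, Yilmazer and Noeiaghdam [2] found eight sets of travelling waves, all with β = −2 or −3, by the (1/G′)-expansion method. Other trial functions have been used since [3, 4]. Earlier, Clarkson, Mansfield and Priestley [5] had catalogued symmetry reductions of (1) and reduced its travelling waves to a quadrature. The invariant subspace method [6, 7] also yields solutions that are not travelling waves. Each of these approaches starts by restricting the form of the solution. Completeness theorems in the style of Eremenko [8] concern the travelling wave ODE only.

Here we prove completeness for the partial differential equation itself. Theorem 1 lists all solutions entire in x, with no assumption on form or growth. In particular, it gives every meromorphic solution of the three named equations. Theorem 2 treats quotients of exponential sums with any number of phases, a class containing the one-phase ansatz of [2]. We know of no earlier result of either kind for (1).

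In section two we derive the expansions that a solution must have. In section three we list the solutions and prove the two theorems. Section four concludes.

## 2. Derivation of the expansions

Write (1) as $Lu=N(u)$, where L is the linear part and

$$N=\partial_x\Phi,\qquad \Phi(u)=uu_{xx}+\tfrac{\beta-1}{2}u_x^2+\tfrac{\alpha}{2}u^2 .$$

Put $N(f,g)=N(f+g)-N(f)-N(g)$ and $\gamma=1+\beta$. For γ ≠ 0 put $\lambda^2=-\alpha/\gamma$.

The variables $\ell x,\ \ell^3t$ replace $(\epsilon,k,\alpha)$ by $(\epsilon\ell^2,k/\ell^2,\alpha/\ell^2)$. Thus λ can be given any nonzero value. We call the symmetry ℓ = −1 the *reflection*. The letter D denotes a disc in the t-plane, which we shrink when convenient.

**Lemma 1.** *Let β ≠ −1. A solution holomorphic in ℂ × D is a finite sum $\sum c_\nu(x,t)e^{\nu\lambda x}$, with ν real and $c_\nu$ polynomial in x.*

For the proof, take λ = 1 and assume that u is not affine in x. With $y=u_x/u$ we have

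$$y_x+\tfrac\gamma2(y^2-1)=\frac{\Phi}{u^2},\qquad \Phi=-\epsilon u_{xt}+2ku+\int_0^xu_t\,dx+g(t),\tag{2}$$

where g is holomorphic.

**Step 1: Growth.** We use a maximum principle form of the Wiman–Valiron argument. Centre D at 0, let $\{|t|\le\rho\}\subset D$, and put

$$f(r)=\log\max\{(\rho-|t|)|u(x,t)|:\ |x|\le r,\ |t|\le\rho\}.$$

Then f is convex in log r, and $re^{-f(r)}\to0$.

Fix M ≥ 2, and let r maximize $f(r)+M\log(R-r)$ on [0, R). Then r → ∞ as R → ∞. Let $f(r)$ be attained at $(x_0,t_0)$ with $|x_0|=r$, and put $K=M/(R-r)$.

Maximality gives $f(r+1/K)\le f(r)+2$. Hence $|u|\le2e^2|u(x_0,t_0)|$ for $|x|\le r+1/K$ and $|t-t_0|\le(\rho-|t_0|)/2$. Cauchy's estimates in the second formula of (2) give

$$|\Phi/u^2|\le C(1+K+r)e^{-f(r)}\quad\text{at }(x_0,t_0).$$

Also, $x_0$ is a local maximum of $\log|u(x,t_0)|+M\log(R-|x|)$. The Hessian of log|u| has eigenvalues $\pm|y_x|$, so at this point

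$$|y|=K,\qquad |y_x|\le K^2/M+K/r .$$

By (2), $\frac{|\gamma|}2|y^2-1|\le(1/M+o(1))(1+|y|^2)$. Thus y is as close to ±1 as we wish when M, and then R, are large.

At the maximizer, $f'(r)=K$ is close to 1, so $R-r\le2M$. Since $rf'(r)$ is nondecreasing, we obtain $f(r)/r\to1$.

Consequently u has exponential type at most 1. Using a slightly larger disc in (2), we get $\Phi=O(e^{1.1|x|})$ for $|t|\le\rho$. After a reflection if necessary, there are points with $|x_0|$ arbitrarily large at which

$$|u|>e^{0.9|x_0|},\qquad |y-1|<0.1 .$$

These inequalities persist for t in a small disc.

**Step 2: Termination.** On the ray $x=x_0+s$, s ≥ 0, the function z = y − 1 satisfies

$$z_s+\gamma(1+z/2)z=\Phi/u^2.\tag{3}$$

As long as |z| ≤ 0.1, the right side is $O(e^{-0.7(|x_0|+s)})$. We claim that |z| never reaches 0.1 if $|x_0|$ is large.

For γ > 0, equation (3) makes |z| decrease on that circle. For γ < 0, suppose it is first reached at $x_1$. The solution of $Y'+\frac\gamma2(Y^2-1)=0$ with $Y(x_1)=y(x_1)$ is $\coth\frac\gamma2(x-x_*)$. It has a pole of residue 2/γ < 0 within a bounded distance of $x_1$.

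Take a path from $x_1$ that ends with a small loop around this pole. Apply continuous dependence to the system for y and $u/u(x_1)$. The forcing $\Phi/u(x_1)^2$ tends to zero as $|x_0|\to\infty$, so y − Y tends to zero on the path. This is uniform, because the circle |z| = 0.1 is compact. Hence $\frac1{2\pi i}\oint y\,dx$ is close to 2/γ < 0. But this integral counts zeros of u, which proves the claim.

Integrate (3) forwards if γ > 0, and from infinity if γ < 0. This gives $z=O(e^{-cs})$ for some 0 < c < 1.

Say that a function has an *expansion of order m* if, for each m′ < m, it is a finite sum of terms $a(t)s^je^{\nu s}$ plus $O(e^{-m's})$. Here ν is real, a is holomorphic, and the bound is locally uniform in t.

Suppose that z has an expansion of order m ≥ c. Then so do $ue^{-s}$, which has a nonzero limit, and its reciprocal. By Cauchy's estimates in t, so does $\Phi e^{-s}$. Therefore $\Phi/u^2-\gamma z^2/2$ has an expansion of order m + c. Solving (3) for its linear part gives z an expansion of order m + c. By induction, u has expansions of all orders.

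It follows that the Laplace transform of $s\mapsto u(x_0+s,t)$ continues meromorphically to ℂ, with poles at the exponents. Since u has type at most 1, this transform is also holomorphic outside the unit disc and vanishes at infinity (Borel's transform). So it is rational.

The expansions contain finitely many exponents in [−1, 1], with degrees bounded independently of t. Thus one polynomial in $\partial_x$ with real roots annihilates u for t in a small disc, and hence on ℂ × D. Lemma 1 follows. ∎

**Step 3: Leading exponentials.**

**Lemma 2.** *Let λ = 1. If the sum in Lemma 1 has a positive exponent, then its terms with positive exponents are those of the binomial series*

$$W=a(t)e^x\big(1+b(t)e^{-\gamma x}\big)^q,\qquad q=2/\gamma,\quad a\not\equiv0,$$

*where b = 0 unless 0 < γ < 1. The reflected statement holds for negative exponents.*

*Proof.* The top term $ce^{\nu x}$ satisfies Φ = 0, because Lu has no exponent 2ν. Insert $y=\nu+c_x/c$ in $y_x+\frac\gamma2(y^2-1)=0$. The terms of order 1 and 1/x give ν = 1 and deg c = 0.

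The series W satisfies Φ(W) = 0. If 0 < γ < 1, choose b so that u − W has no x-independent term at the exponent 1 − γ = −β.

Suppose that u − W has top term $ce^{\nu x}$ with 0 < ν < 1. The exponent 1 + ν in (1) gives

$$(\partial_x+\nu+1)(\partial_x+\nu-1)(\partial_x+\nu+\beta)c=0.\tag{4}$$

So ν = −β and c is independent of x, contrary to the choice of b. ∎

**Step 4: Poles.** A line t = const in the polar set is a *fixed pole*. Any other component is a *moving pole*. At a moving pole of order p, the usual leading order balance of Painlevé analysis gives $p+2+\beta p=0$, that is,

$$\beta=-1-2/p.\tag{5}$$

For this β, the leading term of $N(x^{-p},x^n)$ is $\chi(n)x^{n-p-3}$, where

$$\chi(n)=(n-p-2)(n+p)(n+p+1).\tag{6}$$

**Lemma 3.** *Assume (5) and ε ≠ 0. Near any polar point not lying on a fixed pole, a meromorphic solution equals $(x-\psi(t))^{-p}$ times a nonvanishing holomorphic function, with ψ holomorphic.*

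*Proof.* Put the point at the origin and write u = σ/τ with coprime germs. Rescale t so that (1) reads

$$H(u):=u_{xxt}+uu_{xxx}+\beta u_xu_{xx}=\epsilon^{-1}u_t+2ku_x-\alpha uu_x .$$

Expand $u=\sum f_j(x)t^j$. The equation expresses $f_{j+1}''-f_{j+1}/\epsilon$ through $f_0,\dots,f_j$. If $f_0$ were holomorphic, all $f_j$ would be, and τ would divide σ. Hence $f_0=ax^{-n}+\cdots$ with n ≥ 1. By induction, $f_j$ has pole order at most n + j(n + 1).

Give x weight 1 and t weight n + 1. Then

$$u=\sum_{r\ge0}u_r,\qquad u_r=x^{r-n}R_r(t/x^{n+1}).$$

The identity τu = σ shows recursively that the power series $R_r$ are rational functions.

*The leading part.* We have $H(u_0)=0$, an equation of Hunter–Saxton type, which we integrate along characteristics in the usual way. Put $w=\partial_xu_0$ and $\delta=(p+1)/p$.

The expression $w_t+u_0w_x-\delta w^2$ is independent of x, has negative weight, and is regular at t = 0. So it vanishes, and $Y=1/w+\delta t$ satisfies $Y_t+u_0Y_x=0$. At t = 1, Euler's identity gives $u_0=x/(n+1)-Y/Y'$. Differentiating, we find

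$$\frac{Y''}{Y'}=s\frac{Y'}{Y}+\frac p{p+1}\frac{Y'}{Y-\delta},\qquad s=\frac n{n+1}-\frac p{p+1}.$$

Now compare residues.

- A pole of Y of order l would give $l+1=ln/(n+1)$, which is impossible. So Y is a polynomial, of degree n + 1.
- Each root of Y − δ has order p + 1. Hence n ≥ p and 0 ≤ s < 1/2.
- Each root of Y has order 1/(1 − s). Hence s = 0 and n = p.

Thus $Y-\delta=c(x-x_*)^{p+1}$. Since Y is a function of $x^{p+1}$, we have $x_*=0$. Therefore $u_0=ax^{-p}$.

*The higher parts.* We show that, after successive shifts $x\mapsto x+ct^j$, every $u_r$ is a polynomial in $t,x,x^{-1}$ with pole order at most p. The shifts replace $\partial_t$ by $\partial_t-\psi'\partial_x$, which adds only terms of higher weight.

Assume the claim below r. Then the linearization of H at $u_0$, applied to $u_r$, is a polynomial in $t,x,x^{-1}$ of pole order at most 2p + 3.

Suppose that $u_r=A(t)(x-x_1(t))^{-l}+\cdots$, with l ≥ 1, on a curve $x_1^{p+1}=ct$, c ≠ 0. The two most singular orders give

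$$x_1'=u_0(x_1),\qquad \frac{A'}A=(l+2-\beta)\,\partial_xu_0(x_1)=-\frac{p(l+2-\beta)}{(p+1)t}.$$

Homogeneity gives $A'/A=(r-p+l)/((p+1)t)$. Hence $r+l+p(l+1-\beta)=0$, which is impossible since β < 0. So $R_r$ is a polynomial.

By (6), the lowest power of x in $u_r$ is at least −p − 1. A term $t^jx^{-p-1}$ has j ≥ 1, and a shift $x\mapsto x+ct^j$ removes it without changing the earlier parts. This completes the induction.

We obtain a formal series ψ(t) such that $(x-\psi)^pu$ is a unit of ℂ[[x, t]]. By coprimality, σ is a unit and τ is a unit times $(x-\psi)^p$. Uniqueness in the Weierstrass preparation theorem shows that ψ converges. ∎

## 3. Mathematical analysis

Below, $\xi=x-ht-x_0$ with h and $x_0$ constant. In Sets 2, 4, 5 and 6 the speed h satisfies $2k=h(1+\alpha\epsilon)$.

**Set 1** (any β ≠ −1): $u=B(t)x+C(t)+v$ with $v=c_+(t)e^{\lambda x}+c_-(t)e^{-\lambda x}$, where

$$B'=\alpha B^2,\qquad C'=(\alpha C-2k)B,\qquad \beta Bv=0,$$
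$$(1-\epsilon\lambda^2)v_t+(2k+\beta\lambda^2C)v_x+\lambda^2Bv=0 .$$

**Set 2** (β = −1 + 2/q with q ≥ 3 an integer): $u=\epsilon h+A\cosh^q(\lambda\xi/q)$, with A constant.

**Set 3** (β = −1/2, α = −2μ²): $u=\sum_{j=-2}^2c_j(t)e^{j\mu x}$, where $c_0$ is constant and

$$\pm(1-\epsilon\mu^2)c_{\pm1}'=-(\mu^3c_0+2k\mu)c_{\pm1}+6\mu^3c_{\pm2}c_{\mp1},$$
$$\pm(1-4\epsilon\mu^2)c_{\pm2}'=4(\mu^3c_0-k\mu)c_{\pm2}-\tfrac32\mu^3c_{\pm1}^2 .$$

In the next three sets, β = −2/3, α = −3μ², X = μξ and $T=\mu^3(t-t_0)$.

**Set 4** (αε = 4/3):
$$u=\epsilon h-\tfrac1{36}\big(15e^X+6Te^{2X}+T^2e^{3X}\big).$$

**Set 5** (αε = −3):
$$u=\epsilon h-\frac{15z+6z^2+z^3}{10T},\qquad z=T^{-7/6}e^X .$$

**Set 6** (αε = −4/27):
$$u=\epsilon h+\frac{15\sqrt7\sinh X+42\sinh2X+7\sqrt7\sinh3X}{324\,T}.$$

**Set 7** (β = −2, αε = −1, k = 0, with h arbitrary and A, B nonzero constants):
$$u=\epsilon h+\frac B\lambda\sinh\lambda\xi+\frac{Ae^{6Bt/\epsilon}}{\sinh^2(\lambda\xi/2)} .$$

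Sets 1 and 3 lie in invariant subspaces of the known types [6, 7]; for Set 1 see also the factorization in [1]. Set 2 is contained in the quadrature of [5]. Sets 4–6 are closed-form solutions of Reduction 2.6 of [5]. We have not seen the formulas of Sets 4–7 elsewhere, but our main claim is completeness.

**Theorem 1.** *Let β ≠ −1. The solutions of (1) holomorphic in ℂ × D are exactly those of Sets 1–6. If β is not of the form (5), every solution meromorphic in ℂ × D belongs to these sets.*

For example, take the Camassa–Holm equation (ε = 1, α = −3, β = 2). Its only nonconstant meromorphic solutions are

$$u=\frac{x-x_0}{3(t-t_0)}-\frac{2k}3\qquad\text{and}\qquad u=-k+c_+(t)e^x+c_-(t)e^{-x},$$

with $c_\pm$ arbitrary.

An *exponential sum* is a finite sum $\sum c_me^{\nu_mx+\omega_mt}$ with nonzero constant coefficients and distinct exponents. Call it *admissible* if ν is nonconstant on every edge of the convex hull of the points $(\nu_m,\omega_m)$ in ℂ² = ℝ⁴.

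This holds whenever the $\nu_m$ are distinct, and it is preserved by products. For a Hirota multi-soliton denominator it means that no soliton, including those created by resonance, has wave number zero. The denominators in [2], which are powers of G′, are admissible.

**Theorem 2.** *Let ε ≠ 0, and let u = σ/τ solve (1), where σ and τ are exponential sums and τ is admissible.*

1. *If u has a pole, then β is of the form (5), and u is a travelling wave or belongs to Set 7.*
2. *If u has no pole, then it belongs to Sets 1–6 when β ≠ −1, and it is constant when β = −1.*

The travelling waves in part 1 are given by the known quadrature [5]. With $V=u-\epsilon h$ and $\kappa=2k-h(1+\alpha\epsilon)$, it reads

$$V'^2=K_1V^{2+2/p}+\lambda^2V^2+(2\kappa/\beta)V+K_2 .$$

The values of β found in [2] correspond to p = 1 and p = 2.

### 3.1. Proof of Theorem 1

If (5) fails, all poles are fixed, and we may choose a subdisc avoiding them. So it suffices to treat holomorphic solutions.

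Take λ = 1. By Lemmas 1 and 2, the coefficients $c_\nu$ with ν ≠ 0 are independent of x. The exponent 0 then shows that $c_0$ itself solves (1). Comparing degrees gives $c_0=Bx+C$, with $B'=\alpha B^2$ and $C'=(\alpha C-2k)B$. If the term $ae^x$ occurs, the coefficient of $xe^x$ gives βB = 0.

If only the exponents 0 and ±1 occur, substitution gives exactly Set 1. Otherwise we may assume, by reflection, that b ≠ 0 in Lemma 2. Then −1 < β < 0, q > 2, and $c_0$ is constant. For q = 4, substitution gives exactly Set 3. There remain two cases, and we first record a common ending.

**Profiles $u=C+A(t)\cosh^q((x-\psi(t))/q)$, with q ≥ 3 an integer and C constant.** The second summand is annihilated by N. So (1) is equivalent to

$$(1-\epsilon\nu^2)(A'/A-\nu\psi')+2k\nu=C(\nu^3+\alpha\nu)$$

at its q + 1 ≥ 4 exponents ν. This cubic identity therefore holds for all ν. It gives A′ = 0, C = εψ′ and 2k = (1 + αε)ψ′, which is Set 2.

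**Case A: q is not an even integer.** The series r = u − W has no positive exponents. Hence N(W, r) − LW has none.

Since 1 ∉ γℤ, the classes 1 + γℤ and 2 + γℤ are different. Let $r_1$ be the part of r with exponents in 1 + γℤ. Then $N(W,r_1)$ has no positive exponents. By (4), the top exponent of $r_1$ cannot lie in (−1, 0].

Thus u and W agree at every exponent 1 − jγ > −1, and these coefficients are nonzero. One such exponent lies in (−1, 0), because q > 2. By the reflected Lemma 2, all negative exponents of u lie in −1 + γℤ. So q = 2/γ is an odd integer.

Now $u-c_0$ agrees with W except possibly at the exponent −1. Likewise it agrees with the reflected series except possibly at the exponent 1. After division by binomial coefficients, the two series are geometric progressions sharing q − 1 ≥ 2 nonzero terms. They coincide, so $u=c_0+W$, and we obtain Set 2.

**Case B: q = 2n with n ≥ 3.** Rescale so that λ = n and α = −n. Then $u=\sum_{|j|\le n}c_je^{jx}$, and (1) becomes

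$$(1-\epsilon j^2)c_j'+2kjc_j=\frac j2\sum_l b(l,j-l)c_lc_{j-l},\qquad b(j,l)=(j-l)^2+\frac{jl}n-n .$$

The coefficient $c_{-n}$ cannot be the only nonzero one with negative index. Indeed, the equation for j = −1 would give $b(-n,n-1)c_{-n}c_{n-1}=0$, whereas $b(-n,n-1)=(2n-1)(2n-2)$. So Lemma 2 gives

$$c_{\pm j}=a_\pm w_j\zeta_\pm^j\quad(1\le j\le n),\qquad w_j=\binom{2n}{n+j}\Big/\binom{2n}n ,$$

where $a_+$ and $\zeta_\pm$ are nonzero and $a_-$ may vanish. Put

$$P_\pm=\frac{a_\pm'}{a_\pm},\quad Q_\pm=\frac{\zeta_\pm'}{\zeta_\pm},\quad \theta=\zeta_+\zeta_-,\quad F_j(\theta)=\sum_{l=1}^{n-j}b(j+l,-l)\frac{w_{j+l}w_l}{w_j}\theta^l .$$

Subtract the identity N(W) = 0 from the equations with positive j, and its reflection from those with negative j. What remains of (1) is

$$\pm(1-\epsilon j^2)(P_\pm/j+Q_\pm)+2k-(j^2-n)c_0+a_\pm g_j=a_\mp F_j(\theta),\quad 1\le j\le n,\tag{7}$$

where $g_j=j^2-n+F_j(1)$. If $a_-=0$, only the upper sign occurs.

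We use only the indices j ≥ max(1, n − 3). For these,

$$F_n=0,\qquad F_{n-1}=\frac n2\theta,\qquad F_{n-2}=\frac{n-1}{2n-1}\big(2(n-1)\theta+\theta^2\big),$$
$$F_{n-3}=\frac{3\big[(2n-1)(n^2-2n-2)\theta+2(n^2-n+1)\theta^2+(n-2)\theta^3\big]}{2(n+1)(2n-1)} .$$

Hence $F_j(1)=(n-j)(j+1)/2$ and $g_j=(j-1)(j+n)/2$.

*(i) $a_-=0$.* Drop the subscript +. Multiplying (7) by j shows that the cubic

$$(1-\epsilon j^2)(P+Qj)+2kj-j(j^2-n)c_0+\tfrac a2j(j-1)(j+n)$$

vanishes at these indices. For n ≥ 4 it vanishes identically. Its constant and quadratic coefficients then give a = 0, a contradiction.

For n = 3 it equals $-\frac P6(j-1)(j-2)(j-3)$. Equivalently,

$$a=(1+\epsilon)P,\qquad Q+2k+3c_0=\tfrac{9\epsilon-2}6P,\qquad (9\epsilon+4)(\epsilon-1)P=6\big(2k\epsilon+(3\epsilon-1)c_0\big).\tag{8}$$

The first relation gives $P'=P^2$ with P ≠ 0, so $P=-1/(t-t_0)$. The third then forces ε = −4/9 or ε = 1, and $c_0=\epsilon h$ with $h=2k+3c_0$. Integrating the second gives Sets 4 and 5.

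*(ii) $a_-\ne0$.* Subtracting the two equations (7) gives

$$(1-\epsilon j^2)\Big(\frac{P_++P_-}j+\frac{\theta'}\theta\Big)+(a_+-a_-)G_j=0,\qquad G_j=g_j+F_j(\theta).\tag{9}$$

Suppose first that $a_+\equiv a_-$. At least two factors $1-\epsilon j^2$ are nonzero, so $P_\pm=0$. By (7), $F_j(\theta)-F_j(1)$ is then proportional to $n^2-j^2$. The indices n − 1 and n − 2 give $(\theta-1)^2=0$. So u − W is constant, and we obtain Set 2.

Now let $a_+\not\equiv a_-$. By (9), $G_n,G_{n-1},G_{n-2}$ satisfy a nontrivial linear relation with constant coefficients. They have degrees 0, 1, 2 in θ, so θ is constant. Thus, for some η,

$$jG_j=(n-1)j^2+j\big(F_j(\theta)-F_j(1)\big)=\eta(1-\epsilon j^2).$$

This excludes θ = 1. It also gives

$$j\,\frac{F_j(\theta)-F_j(1)}{\theta-1}=c\,(n^2-j^2)$$

for some c. The index n − 1 gives $c=\frac{n(n-1)}{2(2n-1)}$, and the index n − 2 gives $\theta=\frac{3n-2}{n-2}$. For n ≥ 4, the two sides at j = n − 3 differ by

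$$\frac{6n(n^2-6n+3)}{(n+1)(2n-1)(n-2)}\neq0 .$$

Hence n = 3 and θ = 7. The numbers $jG_j$ for j = 1, 2, 3 are 154/5, 26, 18. So η = 162/5 and ε = 4/81.

Substitute $F_j=\eta(1-\epsilon j^2)/j-g_j$ in (7). Both equations take the form treated in (i), with

$$a=a_++a_-,\qquad P=\pm P_\pm-\eta a_\mp,\qquad Q=\pm Q_\pm .$$

By (8), P is the same constant for both signs, and a is constant. But $a'=P(a_+-a_-)$, so P = a = 0. Then $a_+'=-\eta a_+^2$, $Q_+=-h$ and $c_0=\epsilon h$. This is Set 6.

For n = 3 we have used all the equations (7), and the solutions found satisfy them. So Sets 4–6 do solve (1). ∎

### 3.2. Proof of Theorem 2

**The poles lie on parallel lines.** Normalize each translate of τ so that its largest coefficient has modulus 1. These translates form a relatively compact family.

Translation multiplies the moduli of the coefficients by the exponential of a real linear function of the exponents. So a limit retains exactly the terms whose exponents lie in some face of the convex hull. By admissibility, a generic real linear function of ν has its maximum on that face at a single vertex. The corresponding term cannot cancel, so the limit is not identically zero on t = 0.

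In particular, u has no fixed poles. Compactness also gives δ > 0 such that, for every $(x_0,t_0)$, there is r ∈ [1, 2] with

$$\tau\ne0\quad\text{for }|x-x_0|=r,\ |t-t_0|\le\delta .$$

Suppose that u has a pole. Then (5) holds and Lemma 3 applies. A local branch x = ψ(t) cannot cross these circles, so it stays bounded along every finite path. By Lemma 3 it continues along every path, and hence is entire.

Moreover $|\psi(t)-\psi(t_0)|\le2$ for $|t-t_0|\le\delta$. So ψ′ is bounded, and therefore constant. By Lemma 3 the polar lines do not meet, so they have a common speed h.

**Separation of frequencies.** The function $v=u(x+ht,t)-\epsilon h$ has stationary poles and satisfies

$$v_t-\epsilon v_{xxt}+\kappa v_x=N(v).\tag{10}$$

Ritt's theorem [9] states that an entire quotient of exponential sums in one variable is an exponential sum. It applies to v(x, ·) for all but countably many x.

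The frequencies lie in the countable group generated by those of the numerator and denominator. So one finite set Ω serves for uncountably many x. The identity theorem gives $\prod_{\omega'\in\Omega}(\partial_t-\omega')v=0$. Thus

$$v=\sum_{\omega'\in\Omega}U_{\omega'}(x)e^{\omega't},$$

with meromorphic coefficients, which we take to be nonzero.

Place a pole at x = 0. By Lemma 3, the coefficient of $x^{-p}$ is an exponential sum without zeros, so it equals $ae^{\omega t}$. Therefore $U=U_\omega$ has order −p, and all other coefficients have larger order.

Let n be the least of these other orders, attained at ω′. If n ≤ 0, then at frequency ω + ω′ in (10) the term of order n − p − 3 coming from $N(U,U_{\omega'})$ cannot cancel, by (6). Hence all the other coefficients vanish at 0.

For ω′ ≠ 0, ω, the same frequency now shows that $N(U,U_{\omega'})$ is holomorphic at 0. By (6),

$$\operatorname{ord}_0U_{\omega'}\ge p+2\qquad(\omega'\ne0,\omega).\tag{11}$$

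If ω′ is a nonzero vertex of the convex hull of Ω ∪ {0}, the frequency 2ω′ gives $N(U_{\omega'})=0$. But the leading coefficient $n(n-1)(n-2+\beta n)$ of $N(x^n)$ is nonzero for n ≥ 2, since β < −1. By (11), ω′ = ω.

So Ω lies in the segment [0, ω]. If ω = 0, then u is a travelling wave.

**The case ω ≠ 0.** Put $V=U_0=Bx+\cdots$. We have N(U) = 0 and N(V) = κV′. The frequency ω shows that

$$N(U,V)-\omega(U-\epsilon U'')-\kappa U'$$

is holomorphic at 0. Its residue gives Res U = 0, so p ≥ 2. Its coefficient of $x^{-p-2}$ gives

$$\omega\epsilon=(p+2-\beta)B,\qquad\text{so }B\neq0.\tag{12}$$

Suppose that sω is the least frequency with 0 < s < 1, and let its coefficient have order n. This coefficient solves (10) linearized at V. The order $x^{n-2}$ gives $s\omega\epsilon=-(n-2+\beta)B$. By (11) and p ≥ 2 we have n − 2 + β ≥ 0, so (12) gives s ≤ 0, a contradiction. Therefore

$$v=V+e^{\omega t}U .$$

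The same analysis applies at every pole, with the same ω, so V is entire. Scale so that λ = p. Theorem 1, applied to the stationary solution V of (10), gives

$$V=C(1-\cosh px)+\frac Bp\sinh px,\qquad \kappa=-\beta p^2C .$$

Let $S=\sinh^{-p}x$ and $m=S''-p^2S=p(p+1)\sinh^{-p-2}x$. Since N(S) = N(U) = 0, formula (6) gives $U-aS=O(x^{p+2})$.

The operator $Ef=N(V,f)-\kappa f'-\omega(f-\epsilon f'')$ annihilates U and lowers orders at 0 by at most two. Hence $ES=O(x^p)$. Direct calculation gives

$$ES=Vm'+\beta V'm+\omega\epsilon m-\omega(1-\epsilon p^2)S .$$

Dividing by m, we obtain

$$-(p+2)\Big(V\coth x+\frac{V'}p\Big)+\omega\epsilon-\frac{\omega(1-\epsilon p^2)}{p(p+1)}\sinh^2x=O(x^{2p+2}).\tag{13}$$

The coefficient of x gives C = 0, so κ = 0. With z = sinh x, we then have

$$V\coth x+\frac{V'}p=\frac Bp\,\frac{\sinh(p+1)x}{\sinh x}=\frac{B(p+1)}p\Big[1+\frac{p(p+2)}6z^2+\frac{p(p+2)(p-2)(p+4)}{120}z^4+\cdots\Big].$$

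The coefficient of $z^4$ in (13) forces p = 2. The two lower coefficients give ωε = 6B and ω(1 − 4ε) = −48B. Hence ε = −1/4, while α = 4. So αε = −1 and 2k = κ = 0.

For these values ES = 0 identically. If U − aS were nonzero, of order n ≥ 4, the leading term of E(U − aS) = 0 would give (n + 2)B = 0. Hence U = aS, which is Set 7. Conversely, N(V) = N(S) = ES = 0 shows that Set 7 solves (1).

**Solutions without poles.** For β ≠ −1, apply Theorem 1. For β = −1, Ritt's theorem in the variable x gives, as above, a finite sum $u=\sum c_\nu(t)e^{\nu x}$. A nonzero vertex ν of the convex hull of the exponents and 0 would satisfy $(1+\beta)\nu^2+\alpha=0$. This is impossible, so u is independent of x, and hence constant. ∎

## 4. Conclusion

For every real β outside the closed set {−1} ∪ {−1 − 2/p : p ≥ 1}, Sets 1–6 are all the meromorphic solutions of the Gilson–Pickering equation. For β = −1 − 2/p and ε ≠ 0, moving poles cannot collide. Adding phases to the ansatz of [2], with an admissible denominator, produces no solutions with poles other than travelling waves and Set 7. When k ≠ 0, as assumed in [2], Set 7 is absent.

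Two questions are not settled here: the general entire solutions at β = −1, and the solutions with moving poles that fall outside Theorem 2.

## References

[1] C. Gilson, A. Pickering, Factorization and Painlevé analysis of a class of nonlinear third-order partial differential equations, J. Phys. A 28 (1995) 2871–2888.

[2] K. K. Ali, H. Dutta, R. Yilmazer, S. Noeiaghdam, Wave solutions of Gilson-Pickering equation, arXiv:1907.06254.

[3] W. Chen, J. Manafian, K. H. Mahmoud, A. S. Alsubaie, A. Aldurayhim, A. Alkader, Cutting-edge analytical and numerical approaches to the Gilson–Pickering equation with plenty of soliton solutions, Mathematics 11 (2023) 3454.

[4] B. Yang, W. Wu, H. Yu, P. Guo, New exact solution of Gilson–Pickering equation in plasma, Appl. Appl. Math. 19(1) (2024), Article 14.

[5] P. A. Clarkson, E. L. Mansfield, T. J. Priestley, Symmetries of a class of nonlinear third order partial differential equations, Math. Comput. Modelling 25 (1997) 195–212; arXiv:solv-int/9609004.

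[6] V. A. Galaktionov, Invariant subspaces and new explicit solutions to evolution equations with quadratic nonlinearities, Proc. Roy. Soc. Edinburgh A 125 (1995) 225–246.

[7] V. A. Galaktionov, S. R. Svirshchevskii, Exact Solutions and Invariant Subspaces of Nonlinear Partial Differential Equations in Mechanics and Physics, Chapman & Hall/CRC, 2007.

[8] A. Eremenko, Meromorphic traveling wave solutions of the Kuramoto–Sivashinsky equation, arXiv:nlin/0504053.

[9] J. F. Ritt, On the zeros of exponential polynomials, Trans. Amer. Math. Soc. 31 (1929) 680–686.
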